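# The percolating cluster becomes visible to convolutional networks at $\sqrt{\log L}$ bits per cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory a convolutional neural network (CNN) needs to detect the spanning cluster of site percolation on an $L\times L$ square lattice. Numerical studies have found that standard CNNs miss this cluster and rely on the density, while networks that repeat one coarse-graining rule at all scales recognize it up to $L=1024$. We consider CNNs with bounded kernels that halve the resolution at each stage and pass on $k$ bits per cell, and we prove a threshold for $k$. If $k\le c\sqrt{\log L}$, then for all weights and at every density the output is asymptotically independent of the presence of a spanning cluster. If $k\ge C\sqrt{\log L}$, one explicit local rule, the same at all scales and densities, detects the cluster with error at most $1/L$. The best $k$-bit network therefore works up to size $\exp[\Theta(k^2)]$ and no further. Both statements also hold at a fixed number of occupied sites.

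## I. Introduction

Convolutional neural networks (CNNs) process an image by alternating local filters with reductions of resolution [1]. They have become a common tool for classifying phases of matter [2], including those of percolation [3]. A correct phase label, however, does not show that a network has found the structure that defines the phase.

Percolation makes this distinction testable. Bayo, Honecker and Römer [4] trained a ResNet18 on $100\times100$ states and found that it predicts spanning essentially from the density. At fixed density near the threshold, its Pearson correlation with the true label was at most about $0.12$. They attributed this to the locality of the kernels. Alvez *et al.* [5] later obtained high accuracy with local kernels by repeating one learned coarse-graining rule at every scale. Their network has 32 channels, was trained on $L\le64$, and extrapolates to $L=1024$. Both findings are numerical, so neither decides what happens for other weights or for larger $L$.

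On the theoretical side, Minsky and Papert showed that local perceptrons cannot decide connectedness [6], while a convolutional breadth-first search can, using depth $O(L^2)$ [7]. Percolation crossings are noise sensitive [8, 9] and cannot be predicted from a sparse, fixed set of sites [10]. Li and Mossel derived lower bounds for agnostic statistical-query learning from this sensitivity [11]. Schramm and Smirnov showed that crossings can be approximately glued along a smooth curve from finitely many data [12]. These results do not determine what a hierarchy of overlapping, freely chosen local summaries can retain.

In this work, we answer that question up to a constant factor: order $\sqrt{\log L}$ bits per cell are necessary and sufficient. Below the threshold, the invisibility observed in Ref. [4] becomes a theorem, valid for every choice of weights. It applies to the architecture of Ref. [5] at any fixed width and numerical precision. Above the threshold, we construct a network of the same shape that succeeds at every density.

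## II. Model and Methods

### A. The percolation model

A state $\psi$ assigns $1$ (occupied) or $0$ (empty) to each site of $\Lambda=\{0,\dots,L-1\}^2$. We set $f(\psi)=1$ if an occupied nearest-neighbor path joins two opposite sides of $\Lambda$, and $f(\psi)=0$ otherwise. Under $\mathbb P_p$, sites are occupied independently with probability $p$. Under $\mathbb P^N$, the ensemble of Ref. [4], the state is uniform among those with exactly $N$ occupied sites. For $p=N/L^2$ the most likely number of occupied sites is $N$, so every event $A$ satisfies
$$\mathbb P^N(A)\le (L^2+1)\,\mathbb P_p(A).\tag{1}$$
Distances are in the maximum norm. The letters $c,C$ denote positive absolute constants that may change from line to line.

A $*$-path may also take diagonal steps. By duality, there is no occupied left–right crossing exactly when an empty $*$-path joins top and bottom. A *minority path* means an occupied path if $p\le p_c$, and an empty $*$-path if $p>p_c$.

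We use two classical results. First, the box-crossing estimates [13] and monotonicity give $\theta<1$ such that, for all $p$ and all integers $a\ge1$,
$$\mathbb P_p\big(\text{a minority path joins }[-a,a]^2\text{ to }\partial[-2a,2a]^2\big)\le\theta .\tag{2}$$
Iteration gives $\alpha\in(0,1)$ such that a minority path runs from distance $a$ to distance $b$ of a given site with probability at most $C(a/b)^\alpha$. The same estimates keep $\mathbb P_{p_c}(f=1)$ away from $0$ and $1$. Second, by the BK inequality [14], the probability that several minority paths exist disjointly is at most the product of their separate probabilities.

### B. Convolutional pyramids

A *pyramid with kernel radius $R\ge1$ and $k$ bits per cell* is a sequence of feature maps $F_0,\dots,F_J$ on $\mathbb Z^2$, where $J=\lceil\log_2L\rceil$. Each $F_j(z)$ takes values in an alphabet of $2^k$ symbols, and:

- $F_0(z)$ is a function of the sites within distance $R$ of $z$. Sites outside $\Lambda$ carry a padding symbol.
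- $F_{j+1}(z)$ is a function of the values $F_j(z')$ with $|z'-2z|\le R$.

The output is a function of $F_J$. The rules are arbitrary, so one stage may contain several convolutions, wide hidden layers and residual connections. A map with $w$ channels of $b$-bit numbers has $k=wb$. The encoder of Ref. [5] has $R=2$.

By induction, $F_j(z)$ depends only on its *receptive field*, the sites within distance $R2^j$ of $2^jz$. We call a pyramid *scale-shared* if its rules do not depend on $z$ and the rule $F_j\mapsto F_{j+1}$ does not depend on $j$.

### C. Resampling noise

For $0<p<1$, let $\|\cdot\|$ be the norm of $L^2(\mathbb P_p)$. Let $\hat g(S)$ be the coefficients of $g$ in the orthonormal basis $\prod_{x\in S}[\psi(x)-p]/\sqrt{p(1-p)}$. Write $D_xg$ for the change of $g$ when $x$ goes from empty to occupied, and put
$$I_x(g)=\sum_{S\ni x}\hat g(S)^2=p(1-p)\,\mathbb E_p(D_xg)^2 .$$
We call $x$ *pivotal* if $D_xf=1$.

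The operator $T_q^U$ averages over resampling each site of $U$ independently with probability $1-\sqrt{1-q}$. Thus $\|T_q^Ug\|^2=\sum_S(1-q)^{|S\cap U|}\hat g(S)^2$, which gives
$$q\max_{x\in U}I_x(g)\le\|g\|^2-\|T_q^Ug\|^2\le q\sum_{x\in U}I_x(g).\tag{3}$$

The next lemma is due to Schramm and Steif [9]. We repeat their argument because we need it for all $p$.

**Lemma 1.** $\operatorname{Var}_p(T_q^\Lambda f)\le CL^{-\alpha}q^{-2}$.

*Proof.* Pick a uniformly random row and column, and explore the minority clusters that meet them. By duality, this determines $f$. A site at distance $d$ from these lines is examined with probability at most $C(1+d)^{-\alpha}$. Hence each site is examined with probability at most $\delta=CL^{-\alpha}$.

Let $g$ be the degree-$m$ part of $f$, with $m\ge1$. Let $\mathcal A$ be the history of the exploration and $X$ the examined set. Given $\mathcal A$, the other sites are still independent. The expansion of $g$ in those sites has constant term $\mathbb E[g|\mathcal A]$ and retains all coefficients with $S\cap X=\emptyset$. Therefore
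$$\mathbb E[g|\mathcal A]^2\le\mathbb E[g^2|\mathcal A]-\sum_{|S|=m,\;S\cap X=\emptyset}\hat f(S)^2 .$$
The mean of the right side is at most $m\delta\|g\|^2$. It follows that $\|g\|^2=\mathbb E\big[f\,\mathbb E[g|\mathcal A]\big]\le\sqrt{m\delta}\,\|g\|$. Finally, $\sum_m m\delta(1-q)^m\le\delta q^{-2}$. ∎

For $B\subset\Lambda$, let $\mathcal G_B$ be the convex hull of the functions obtained from $f$ by fixing the state outside $B$. All its elements are increasing. An *averaging operator* is one given by a stochastic matrix.

**Lemma 2.** Let the sets $B_i$ partition $\Lambda$. Let $A_i,A_i'$ be averaging operators on functions of the sites in $B_i$, with $\|A_ig\|\le\|A_i'g\|$ for all $g\in\mathcal G_{B_i}$. Then $\|(\bigotimes_iA_i)f\|\le\|(\bigotimes_iA_i')f\|$.

*Proof.* Replace one factor at a time. Applying all factors except the $i$th to $f$, and then fixing the sites outside $B_i$, gives an element of $\mathcal G_{B_i}$. Square the assumed inequality and average over these outside sites. ∎

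## III. Results

### A. The memory threshold

**Theorem.** There are constants $c,C>0$ such that the following holds for all $L\ge C$, with $\mathbb P$ any of the measures $\mathbb P_p$ or $\mathbb P^N$.

**(a)** If $R^2k\le c\sqrt{\log L}$, then every pyramid satisfies
$$\mathbb E\,\big|\mathbb P(f=1\,|\,F_J)-\mathbb P(f=1)\big|\le L^{-c}.\tag{4}$$

**(b)** For every $k\ge C$ there is a scale-shared pyramid with $R=2$, whose rules and readout depend only on $k$, that outputs either the correct value of $f$ or "undecided". The latter has probability at most $CL^4e^{-ck^2}$.

By (4), the accuracy of a narrow pyramid is at most
$$\max\{\mathbb P(f=1),\mathbb P(f=0)\}+L^{-c}.$$
The first term is the accuracy of guessing from the density alone. Moreover, the Pearson correlation of its output with $f$ is at most $L^{-c/2}/\sqrt{\operatorname{Var}f}$. By (b), a sufficiently large multiple of $\sqrt{\log L}$ bits gives error at most $1/L$.

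We prove (a) in Secs. III B–E and (b) in Secs. III F–H.

### B. A narrow layer hides a switch

Put $n=36R^2k$ and $\ell=20n$. Choose the level $j$ whose stride $s=2^j$ satisfies $24Rk\le s<48Rk$. Under the hypothesis of (a), $j\le J$ and $\ell\le C\sqrt{\log L}$.

Divide $\{0,\dots,L-1\}$ into intervals of lengths between $\ell$ and $2\ell$, and call their products *blocks*. In coordinates centered in a block $B$, let $\Gamma=[-6n,6n]^2$. The sites $(0,\pm6n)$ are its *ports*, and the sites $(2i,0)$ with $1\le i\le n$ are its *switches*.

A level-$j$ receptive field that contains a switch lies within distance $2Rs<3n$ of it. The cells with such receptive fields store at most
$$k(2R+1)(2n/s+2R+1)\le 6Rkn/s+9R^2k\le n/2\tag{5}$$
bits in total.

Define the *summary* $Y_B$ to consist of the values of these cells, the number of occupied switches, and the states of all other sites of $B$. It depends only on the state in $B$. The collection $Y=(Y_B)_B$ determines $F_j$, hence $F_J$, and also $N$.

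The following is a fooling-set argument, as in communication complexity [15].

**Lemma 3.** There are states $\zeta^+,\zeta^-$ on $\Gamma$ with these properties.

1. In both, the ports are the only occupied boundary sites of $\Gamma$.
2. The ports are connected in $\zeta^+$ and not in $\zeta^-$.
3. Completed by the same state on $B\setminus\Gamma$, they give the same $Y_B$.

*Proof.* Occupy the $n$ wires $\{2i\}\times[-4n,4n]$, except that the switches take values $y\in\{0,1\}^n$. Leave the rest of $\Gamma$ empty. By (5), the cell values and the number of occupied switches have at most $2^{n/2}(n+1)<2^n$ joint values. Hence two patterns $y\ne y'$ give the same values.

Choose $i$ with $y_i\ne y_i'$. In both states, extend wire $i$ to the ports along straight segments through $(2i,\pm5n)$ and $(0,\pm5n)$. These extensions lie outside the receptive fields counted in (5). The ports are now connected exactly when switch $i$ is occupied. ∎

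Properties 1 and 2 imply that replacing $\zeta^-$ by $\zeta^+$ never decreases $f$.

### C. Rerouting a spanning path through the switch

Let $W$ be the set of sites at distance more than $4$ from every corner site of their block. We use a local modification in the manner of Aizenman and Grimmett [16]. Such modifications require care at corners [17], so we give the details.

**Lemma 4.** Suppose $x\in W\cap B$ is pivotal in a state that equals $\tau$ outside $B$. Then some state $\sigma$ on $B\setminus\Gamma$ satisfies $f(\tau,\sigma,\zeta^+)=1$ and $f(\tau,\sigma,\zeta^-)=0$.

*Proof.* Let $\psi^-$ be the given state with $x$ empty, so that $f(\psi^-)=0$. With $x$ occupied, take a shortest spanning path $\gamma$. It contains $x$, and nonconsecutive sites of $\gamma$ are never neighbors.

Split $B$ into its four corner sites, its *rim* of other boundary sites, and its interior $B^\circ$. Each rim site has exactly one neighbor in $B^\circ$. Let $u$ and $v$ be the first and last sites of $\gamma$ in the rim or the interior. Both are rim sites, and $x$ lies between them on $\gamma$, possibly equal to one of them.

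The sites $u,v$ are distinct and are not neighbors. Otherwise $x\in\{u,v\}$, and both lie on one side of $B$, away from the corners. If that side lies on the boundary of $\Lambda$, then $\gamma$ consists of $u,v$ alone and cannot span. If it does not, the predecessor of $u$ and the successor of $v$ are equal or adjacent, which is also impossible.

Keep the parts of $\gamma$ up to $u$ and from $v$ onward, and empty the rest of $B$. We now join $u$ and $v$ to the two ports by occupied paths, called *leads*.

If the interior neighbors of $u$ and $v$ are distinct and nonadjacent, the leads start there. Otherwise, up to reflections and reversal of $\gamma$, a corner of $B$ is $(0,0)$, $u=(0,1)$, and one of two cases occurs.

- If $v=(2,0)$, the leads start with $(1,1)$ and with $(3,0),(3,1)$.
- If $v=(1,0)$, they start with $(0,2),(1,2)$ and with $(2,0),(2,1)$. Here $(0,0)\notin\gamma$, because it neighbors both $u$ and $v$ while $x$ lies between them.

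In these cases, consider a rim site added next to $v$. Its neighbor outside $B$ is adjacent to the successor of $v$. If occupied, that neighbor therefore belongs to the cluster of $v$ in $\psi^-$. If there is no outside neighbor, the added site touches only the side of $\Lambda$ that $v$ already touches. The same holds for $u$.

In every case the leads have reached two nonadjacent sites on the boundary of $B^\circ$. Continue them a few steps along that boundary in opposite directions, away from the shorter arc between them. Then take them along two concentric rectangles and straight to the two ports. The margin around $\Gamma$ is wider than $100$ sites, so the leads can be kept disjoint and nonadjacent. This defines $\sigma$.

With $\zeta^+$ the leads are joined, and the state spans. With $\zeta^-$, each lead with its attached half-wire is a dead end: it touches only one cluster of $\psi^-$, and no side of $\Lambda$ that this cluster does not touch. If $u=x$, we count $u$ as part of its lead. The lead then has a single contact, either the predecessor of $u$ or one side of $\Lambda$, and is again a dead end. The case $v=x$ is the same.

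Apart from the dead ends and the isolated wires, every occupied site is occupied in $\psi^-$. A spanning path would thus give one in $\psi^-$, which has none. ∎

### D. The lost information acts as noise

Assume $1/10\le p\le9/10$. Let $\Pi_B$ be the conditional expectation given $Y_B$, and put $Z=\mathbb E_p[f|Y]=(\bigotimes_B\Pi_B)f$. We compare this operator with noise in two steps.

**Step 1: noise on $W$.** Let $g\in\mathcal G_B$, and let $\Delta$ be the largest value of $D_xg$ over all $x\in W\cap B$ and all states on $B$. In the mixture defining $g$, outside states $\tau$ of total weight $\Delta$ then make one site $x$ pivotal.

Lemma 4 assigns a state $\sigma$ to each such $\tau$, and there are at most $2^{|B|}$ possible $\sigma$. No outside state contributes negatively when $\zeta^-$ is replaced by $\zeta^+$. Hence some $\sigma$ satisfies
$$g(\sigma,\zeta^+)-g(\sigma,\zeta^-)\ge2^{-|B|}\Delta .$$
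These two states have the same summary, and each has probability at least $10^{-|B|}$. Consequently
$$\|g\|^2-\|\Pi_Bg\|^2=\|g-\Pi_Bg\|^2\ge\tfrac12\,40^{-|B|}\Delta^2 .$$
By (3), $\|g\|^2-\|T_q^{W\cap B}g\|^2\le q|B|\Delta^2/4$. Since $|B|\le4\ell^2$, the choice $q=50^{-4\ell^2}$ gives $\|\Pi_Bg\|\le\|T_q^{W\cap B}g\|$. Lemma 2 yields
$$\|Z\|\le\|T_q^Wf\|.\tag{6}$$

**Step 2: noise on all sites.** At each vertex of the block tiling, let $K$ be the set of sites within distance $5$ of the corner sites meeting there. These sets are disjoint, have at most $144$ sites, and cover $\Lambda\setminus W$. The sites of $K$ that have a neighbor in $\Lambda\setminus K$ all belong to $W$.

For $g\in\mathcal G_K$, put $\Delta=\max g-\min g$. If these outer sites are empty, the rest of $K$ is cut off, and $g$ is minimal even with the rest of $K$ occupied. Now occupy the outer sites one by one. Some step increases $g$ by at least $\Delta/144$, so $I_x(g)\ge c\Delta^2$ for some $x\in W\cap K$.

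Also $\sum_{x\in K}I_x(g)\le36\Delta^2$. By (3), there is an absolute constant $c_1\in(0,1)$ with $\|T_q^{W\cap K}g\|\le\|T_{c_1q}^Kg\|$. Apply Lemma 2 to the sets $K$ and the remaining single sites. This gives
$$\|T_q^Wf\|\le\|T_{c_1q}^\Lambda f\|.\tag{7}$$

All these operators preserve the mean. Equations (6) and (7) and Lemma 1 therefore give
$$\operatorname{Var}_pZ\le CL^{-\alpha}\,50^{8\ell^2}\le L^{-\alpha/2}.\tag{8}$$
The last inequality holds for large $L$ when the constant in (a) is small, because $\ell=720R^2k$. Since $F_J$ is a function of $Y$, Jensen's inequality proves (4) for these $\mathbb P_p$.

### E. Fixed density and extreme densities

Let $p=N/L^2\in[1/10,9/10]$ and $\pi=\mathbb P_p(f=1)$. Since $Y$ determines $N$, we also have $Z=\mathbb E^N[f|Y]$.

On any set of sites whose complement in $\Lambda$ has $m\ge1$ sites, the density of $\mathbb P^N$ relative to $\mathbb P_p$ is at most
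$$\frac{\max_t\mathbb P(\mathrm{Bin}(m,p)=t)}{\mathbb P(\mathrm{Bin}(L^2,p)=N)}\le\frac{CL}{\sqrt m}.\tag{9}$$

Put $\varepsilon=L^{-\alpha/8}$. Let $U$ be a square union of blocks in a corner of $\Lambda$, with side between $\varepsilon L$ and $2\varepsilon L$. Let $Z_0$ be the $\mathbb P_p$-expectation of $f$ given the summaries outside $U$. Let $f^+$ and $f^-$ be the values of $f$ with $U$ filled and emptied, respectively. By independence of the blocks, both $Z$ and $Z_0$ lie between $\mathbb E_p[f^-|Y]$ and $\mathbb E_p[f^+|Y]$.

If $f^+\ne f^-$, duality gives both an occupied path and an empty $*$-path from the surroundings of $U$ to distance $L/2$ from the corner. This event involves at most half of the sites. The minority-path bound and (9) give
$$\mathbb E^N|Z-Z_0|\le\mathbb P^N(f^+\ne f^-)\le C\varepsilon^\alpha .$$
The variable $Z_0$ does not depend on the sites of $U$, and $\operatorname{Var}_pZ_0\le\operatorname{Var}_pZ$. By (8) and (9),
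$$\mathbb E^N|Z_0-\pi|\le C\varepsilon^{-1}L^{-\alpha/4}.$$
Thus $\mathbb E^N|Z-\pi|\le CL^{-\alpha^2/8}$. The same bound holds for $|\mathbb P^N(f=1)-\pi|$, and (4) follows.

Finally, for $p<1/10$ or $p>9/10$, counting minority paths of $L$ sites shows that $f$ is constant outside an event of probability at most $2L(0.8)^L$. By (1), this also settles $\mathbb P^N$ at these densities. Part (a) is proved.

### F. Coarse-graining the cluster contours

For part (b), represent each site by a unit square centered on it, and regard sites outside $\Lambda$ as empty. Consider the points at distance at least $1/4$ from all empty squares. The components of this set correspond to the occupied clusters.

Its boundary consists of disjoint simple closed polygons, the *contours*, which we orient with the occupied region on their left. They run along lines with a coordinate in $\mathbb Z\pm1/4$, so they cross the sides of unit squares transversally and avoid their corners. We have $f=1$ exactly when some contour visits sites on two opposite sides of $\Lambda$.

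The *level-$j$ cells* are the squares $Q_j(z)$ formed by the sites $2^jz+\{0,\dots,2^j-1\}^2$. For a cell $Q$, let $Q^+$ be the surrounding $3\times3$ array of cells. A contour is *long* at level $j$ if it fits in no $9\times9$ array of level-$j$ cells.

A *mark* of $Q$ is a point where a long contour enters $Q$, having been outside $Q^+$ since its last visit to $Q$. Marks have two useful properties.

(i) A long contour has a mark in every cell it visits, since it leaves $Q^+$ and returns.

(ii) Starting from a mark of $Q$, the contour reaches its next mark, of any cell, no later than its first exit from $Q^+$. Indeed, that exit is a mark of the cell being entered.

By (ii), the next mark belongs to the $5\times5$ array around $Q$.

Rank the marks of each cell counterclockwise from its lower left corner. The *record* of $Q$ lists, for each of its marks:

- the side of $Q$ on which it lies;
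- the sides of $\Lambda$ that the contour visits before the next mark;
- the relative position of the cell of the next mark, and the rank of that mark.

**Lemma 5.** The level-$(j+1)$ record of a cell is determined by the level-$j$ records within a bounded number of cells, through a rule independent of $j$ and $L$. Level-1 records are determined by the sites, including padding, within a bounded distance.

*Proof.* A contour that is long at level $j+1$ is long at level $j$. The level-$j$ records let us follow it forward and backward from mark to mark. By (i), this reveals the cells it visits. We can thus decide within a bounded range whether a contour is long at level $j+1$.

Let $Q'$ be a level-$(j+1)$ cell. On such a contour, call a level-$j$ mark *inner* if its cell lies in $Q'$, and *outer* if its cell lies outside $(Q')^+$. The first entry into $Q'$ after a visit outside $(Q')^+$ is an inner mark. Likewise, the first exit from $(Q')^+$ after a visit to $Q'$ is an outer mark.

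Hence the marks of $Q'$ are exactly those inner marks from which, going backward, one meets an outer mark before another inner one. This test has bounded range. The ranks and sides of these marks follow from those in the four subcells.

By (ii), the next level-$(j+1)$ mark is also found within a bounded range. The sides of $\Lambda$ visited on the way are the union of those recorded along the intermediate arcs. At level 1, the same definitions can be evaluated directly from nearby sites. ∎

### G. Counting the records

Let $\mathcal R_M$ be the set of records that occur, for any lattice, state and level, when every cell of the surrounding $5\times5$ array has at most $M\ge1$ marks. Listing ranks directly would cost order $M\log M$ bits. Planarity removes the logarithm, as it does in the enumeration of meanders [18].

**Lemma 6.** $|\mathcal R_M|\le C^M$.

*Proof.* All entries except the ranks of next marks have at most $C^M$ possibilities. It remains to count the ranks of next marks lying in one given cell $\tilde Q$ of the $5\times5$ array.

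Let $D$ be the $9\times9$ array centered on $Q$. The long contours meet $D$ in disjoint oriented *chords* with both ends on $\partial D$. Order the chords by their starting points along $\partial D$, and read the marks of $Q$ and $\tilde Q$ chord by chord. If the mark following a mark of $Q$ belongs to $\tilde Q$, then by (ii) it is the next one read.

It therefore suffices to specify a binary word of length at most $2M$, saying which cell each mark belongs to, and the order in which the marks of each cell $S\in\{Q,\tilde Q\}$ are read. We show that this order has at most $144^m$ possibilities when $S$ has $m$ marks.

Each mark is the first point in $S$ of one passage of a contour through $S^+$. Pair it with the last point in $S$ of that passage. This gives $2m$ points on $\partial S$, which we number counterclockwise from the lower left corner.

The initial and final parts of the passages are disjoint crossings of the annulus $S^+\setminus S$. The $2m$ points thus have the same cyclic order as the ends of the passages on $\partial S^+$. The passages are disjoint, so the pairing is noncrossing. There are at most $4^m$ such pairings, and $2^m$ choices of which points are entries.

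From each last point, the contour continues outside $S$, either to the next mark of $S$ or to $\partial D$. The arcs of the first kind are disjoint and lie in the exterior of $S$. They form a noncrossing partial pairing of the $2m$ points, with at most $3^{2m}$ possibilities.

The entries left unpaired are the first marks of $S$ on their chords. They are joined to the starting points of these chords by disjoint crossings of $D\setminus S$. Their cyclic order is thus that of the chords, and there are at most $2^m$ choices of the one read first.

These data determine the reading order, and $4^m\,2^m\,9^m\,2^m=144^m$. Taking the product over the 25 cells $\tilde Q$ proves the lemma. ∎

### H. A scale-shared network that detects the cluster

We first bound the number of marks. The slicing argument below is Aizenman's, from his estimate for multiple spanning clusters [19].

**Lemma 7.** For every $p$, a cell $Q$ of side $r\le L/16$ has more than $M$ marks with $\mathbb P_p$-probability at most $Ce^{-cM^2}$.

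*Proof.* A cell has at most $8r$ marks, so we may assume that $M$ is large and $M\le8r$.

The marks give $M$ disjoint contour arcs across $Q^+\setminus Q$. Each arc runs through an occupied path. The empty squares at distance $1/4$ from it form a $*$-connected set, which also crosses the annulus, up to one lattice spacing at each end.

Discard the arcs that come within $1/4$ of a square outside $\Lambda$. There are at most two. Indeed, the part of the annulus outside $[-1/4,L-3/4]^2$ is connected and free of contours, so it lies in a single sector between consecutive arcs.

We obtain $M-2$ minority paths in $\Lambda$, and each site belongs to a bounded number of them. Any set of sites blocking all of them has size at least $cM$. By Menger's theorem, there are $t=\lceil cM\rceil$ disjoint minority paths across the annulus.

Put $a=\lceil Ar/t\rceil$ for a large constant $A$. For large $M$, the middle half of the annulus contains at least $cr/a$ concentric square rings of sites, at mutual distances greater than $4a$. Each ring is covered by $b\le Ct/A$ boxes of radius $a$ centered on it.

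Each of the $t$ paths meets the ring and thus crosses from radius $a$ to $2a$ around one of these boxes. By (2) and the BK inequality, the probability of $t$ such disjoint crossings is at most
$$\sum_{t_1+\dots+t_b=t}\theta^{t}\le\theta^{t/2}(1-\sqrt\theta)^{-b}\le\theta^{t/4},$$
once $A$ is fixed large enough. Different rings are independent, and $r/a\ge ct$. The total probability is therefore at most $e^{-ct^2}$. ∎

*Proof of part (b).* Fix $d\ge5$ such that $2^d$ exceeds both ranges in Lemma 5. Define the feature maps as follows.

- For $j\le d$, $F_j(z)$ stores $j$ and all site symbols in $Q_j(z)$.
- For $j>d$, it stores the level-$(j-d)$ records of the $4^d$ subcells of $Q_j(z)$.

By Lemma 5, $F_{j+1}(z)$ can be computed from $F_j$ on $2z+\{-1,0,1,2\}^2$. The stored counter makes this a single rule for all $j$. The rule returns a special overflow symbol if one of its inputs is that symbol, or if a new record is not in $\mathcal R_M$.

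By Lemma 6, $k$ bits suffice with $M=\lfloor ck\rfloor$. By induction, every value other than overflow is correct.

The cell $Q_J(0)$ contains $\Lambda$, and its subcells have side $2^{J-d}<L/16$. Every spanning contour is therefore long at level $J-d$. The readout follows the contours stored in $F_J(0)$ and checks whether one visits opposite sides of $\Lambda$. If it finds the overflow symbol, it answers "undecided".

Overflow requires a cell of level at most $J-d$ with more than $M$ marks. At most $CL^2$ such cells meet $\Lambda$. Lemma 7 bounds the probability by $CL^2e^{-ck^2}$ under $\mathbb P_p$, and (1) gives the bound under $\mathbb P^N$. ∎

### I. Network size and training data

The rule above is a table with $2^{O(k)}$ entries. It can be realized by a $4\times4$ convolution of stride 2, with one ReLU unit per entry, followed by a $1\times1$ convolution. For $k=O(\sqrt{\log L})$, this is a CNN of depth $O(\log L)$ with $\exp[O(\sqrt{\log L})]=L^{o(1)}$ distinct weights.

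There are at most $2^{2^{O(k)}}$ scale-shared pyramids with $R=2$ and a readout from $F_J(0)$. Take $k=C\sqrt{\log L}$, large enough that the error in (b) is at most $L^{-2}$. Draw $m\le L$ independent labeled states from any mixture of densities. With probability at least $1-1/L$, our pyramid fits all of them.

By the Occam bound [20], with probability at least $1-\delta$ every pyramid of this class that fits the sample has error at most $[2^{O(k)}+\log(1/\delta)]/m$. Thus $L^{o(1)}$ samples suffice to reach any fixed accuracy by minimizing the training error.

## IV. Conclusions

For convolutional pyramids with any fixed kernel radius $R\ge2$, the spanning cluster is detectable with order $\sqrt{\log L}$ bits per cell and invisible with a sufficiently small multiple of that number. The same exponent arises in both proofs. Using $k$ bits, a cell can describe order $k$ long contours, and more than that are present with probability $e^{-\Theta(k^2)}$. Such rare places matter once this probability exceeds a sufficiently small inverse power of $L$.

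Local kernels therefore do not prevent a CNN from representing the spanning property. A narrow layer does. The proof of (a) restricts the width at only one level, of stride about $Rk$. Earlier layers may be arbitrarily wide, and the subsequent processing may be global.

In particular, no fixed finite-state local renormalization rule preserves the spanning property at all sizes. A network such as that of Ref. [5], at fixed width and precision, must eventually do no better than the density rule. The growth of the attainable size as $\exp[\Theta(k^2)]$ is consistent with its successful extrapolation to $L=1024$.

Our constants are far from optimal, and the theorem is asymptotic. It does not explain the particular failure of ResNet18 at $L=100$, a network whose width grows with the scale. Part (a) assumes finite precision, and part (b) does not show that gradient descent finds the rule. Whether standard training reaches the $\sqrt{\log L}$ threshold remains open.
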